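\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\tH}{\tilde{H}}
\newcommand{\BM}{H^{\mathrm{BM}}}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[Cohomology groups of arrangements of subtori]{A short proof of the cohomology formula for arrangements of subtori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moci and Pagaria expressed the integral cohomology groups of the complement of finitely many subtori, of any codimension, in terms of the poset of layers. We give a short proof of their formula by cutting one explicit space in two ways. Once products with a closed half-line are discarded, the first cut leaves the complement, and the second leaves one piece for each layer.
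\end{abstract}

\maketitle

\section*{Introduction}

By the work of Orlik and Solomon \cite{OS80}, the intersection poset of a complex hyperplane arrangement determines the cohomology of its complement. For subtori of codimension one in a complex torus, the Betti numbers of the complement were found by Looijenga \cite{Loo93} and by De Concini and Procesi \cite{DCP05}.

In higher codimension the model result concerns affine subspaces. We write $\Delta(V,W)$ for the order complex of the open interval between two elements of a poset. By convention, the reduced homology of the empty complex is $\Z$ in degree $-1$, and that of $\Delta(V,V)$ is $\Z$ in degree $-2$.

\begin{thmx}[{Goresky and MacPherson \cite[III.1.5]{GM88}}]\label{thm:A}
Let $M$ be the complement of finitely many proper affine subspaces of $V=\R^d$. Let $\LLL$ be the poset of their nonempty intersections, including $V$, ordered by reverse inclusion. Then
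\[H^k(M;\Z)\cong\bigoplus_{W\in\LLL}\tH_{\cd_\R W-2-k}(\Delta(V,W)).\]
\end{thmx}

The original proof uses stratified Morse theory. Other proofs were given by Vassiliev, through simplicial resolutions (see \cite{Vas01}), by Ziegler and \v{Z}ivaljevi\'c \cite{ZZ93}, through homotopy colimits, and by Petersen \cite[Example 3.7]{Pet17}, through a resolution of sheaves and the associated double complex.

The toric counterpart was announced by Deshpande \cite{Des18}. Moci and Pagaria objected to the compactification in his argument, and proved the following statement \cite[Theorem B]{MP22}. The purpose of this note is to give a simpler proof of it (Theorem \ref{thm:main}).

\begin{thmx}[Moci and Pagaria]\label{thm:B}
For every arrangement $\A$ of subtori in a complex torus $T$, with complement $M_\A$ and poset of layers $\LLL$,
\[H^k(M_\A;\Z)\cong\bigoplus_{W\in\LLL}\ \bigoplus_{p+q=k}H^p(W;\Z)\otimes_\Z\tH_{2\cd W-2-q}(\Delta(T,W)).\]
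\end{thmx}

The proof in \cite{MP22} first finds coordinates in which all the defining characters have nonnegative exponents. It uses them to embed $M_\A$ in a sphere with a wedge as complement, and to construct homotopy self-equivalences of the compactified layers. It then applies the Projection, Homotopy and Wedge Lemmas of \cite{WZZ99}, Alexander duality, the K\"unneth formula and Poincar\'e duality.

We keep only the last two tools, together with the exact sequence of a pair. The argument is a double count, based on the vanishing of the Borel--Moore homology of $Y\times[0,\infty)$. We consider a space $Z$ of pairs $(x,t)$, where $t$ is a weighted chain of layers and $x$ is a point lying in all of them. Sorting the pairs by $x$ and discarding products with $[0,\infty)$ leaves $M_\A$ (Lemma \ref{lem:first}). Sorting them by $t$ and discarding such products leaves a disjoint union with one piece for each layer (Lemma \ref{lem:second}). For instance, if $\A$ is one point of $\C^*$, then $Z$ is a cylinder with a half-line attached at that point. The first cut removes the closed half-line. The second leaves an open annulus and an open half-line.

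Two of the ingredients have earlier sources. The space $Z$ is a conical variant of the resolutions in \cite{Vas01,ZZ93}. The idea of choosing, in each intersection, an open set that avoids all smaller intersections goes back to \cite{ZZ93}, and it is explicit in \cite[Example 3.7]{Pet17}, which is the argument closest to ours. In the toric setting, products of annuli avoiding a subtorus appear in \cite{Des18}, and punctured balls play the same role in \cite[Lemma 2.6]{MP22}. The contribution of this note is to realize both sides of the formula as open subsets of $Z$. This removes the need for diagrams of spaces, sheaves, double complexes and spectral sequences. Theorem \ref{thm:A} is not used, and the same argument proves it (Remark \ref{rem:GM}). We do not discuss the results of \cite{MP22} on the ring structure.

\tableofcontents

\section{Half-lines and open subsets of layers}

By a \emph{space} we mean a locally compact semialgebraic set, and all the subsets that we consider are semialgebraic. Coefficients are in $\Z$. The \emph{Borel--Moore homology} $\BM_*(X)$ of a space $X$ is the reduced homology of its one-point compactification. We recall three standard properties.
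\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} A closed subset $F\subseteq X$ gives an exact sequence
\[\cdots\to\BM_k(F)\to\BM_k(X)\to\BM_k(X\setminus F)\to\BM_{k-1}(F)\to\cdots,\]
and $\BM_*$ takes finite topological disjoint unions to direct sums.
\item\label{H2} If $\BM_*(X)$ is free, then $\BM_*(X\times Y)\cong\BM_*(X)\otimes\BM_*(Y)$ as graded groups.
\item\label{H3} If $X$ is an oriented manifold of real dimension $n$, then $H^k(X)\cong\BM_{n-k}(X)$.
\end{enumerate}
The compactifications are triangulable, compatibly with closed subsets \cite[\S2.5 and \S9.2]{BCR98}. Thus \ref{H1} and \ref{H2} are the usual statements on pairs, wedges and smash products of finite complexes. Property \ref{H3} is Poincar\'e duality \cite[\S V.9]{Bre97}.

\begin{definition}
A space is \emph{negligible} if it can be partitioned into pieces $X_1,\dots,X_s$ such that, for every $j$, the union $X_1\cup\dots\cup X_j$ is closed and $X_j$ is homeomorphic to $Y_j\times[0,\infty)$ for some space $Y_j$.
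\end{definition}

\begin{lemma}\label{lem:cut}
If $U$ is open in $X$ and $X\setminus U$ is negligible, then $\BM_*(X)\cong\BM_*(U)$.
\end{lemma}

\begin{proof}
The compactification of $[0,\infty)$ is a closed interval, so $\BM_*([0,\infty))=0$. By \ref{H2}, each piece $X_j$ of $X\setminus U$ has zero Borel--Moore homology. By \ref{H1} and induction on $j$, so does $X_1\cup\dots\cup X_j$. Hence $\BM_*(X\setminus U)=0$, and \ref{H1} gives the claim.
\end{proof}

Now fix $T\cong(\C^*)^d$. An \emph{arrangement of subtori} is a finite set $\A$ of cosets of proper connected algebraic subgroups of $T$, and $M_\A$ is the complement of their union. A \emph{layer} is a connected component of an intersection of members of $\A$; the empty family gives the layer $T$. There are finitely many layers, and each is a coset of a subgroup isomorphic to some $(\C^*)^r$. They form a poset $\LLL$ under reverse inclusion, with minimum $T$. We write $\dim W$ and $\cd W$ for complex dimension and codimension. Note that $L>W$ implies $\dim L<\dim W$.

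For $x\in T$, let $\ell(x)$ be the component through $x$ of the intersection of all members of $\A$ that contain $x$. It is contained in every layer through $x$, so
\begin{equation}\label{eq:ell}
x\in L\iff L\le\ell(x)\qquad\text{for all }L\in\LLL.
\end{equation}
Put $W^\circ=\{x\in T\mid \ell(x)=W\}$. This is $W$ with all strictly smaller layers removed, and $T^\circ=M_\A$.

\begin{lemma}\label{lem:annuli}
Every layer $W$ has an open subset $U_W\subseteq W^\circ$ such that $U_W$ is homeomorphic to $W$ and $W\setminus U_W$ is homeomorphic to $Y\times[0,\infty)$ for some, possibly empty, space $Y$.
\end{lemma}

\begin{proof}
If $W$ is a point, take $U_W=W$. Otherwise, after a translation, identify $W$ with $(\C^*)^r$. Then identify $(\C^*)^r$ with $(S^1)^r\times\R^r$, where the coordinates on $\R^r$ are $u_i=\log|z_i|$.

On each layer $L\subsetneq W$ some character $z^a$, with $a\in\Z^r\setminus\{0\}$, is constant. So the projection of $L$ to $\R^r$ lies in an affine hyperplane $\langle a,u\rangle=\mathrm{const}$. Choose an open cube $B=\prod_i(b_i,b_i+\epsilon)$ that misses these finitely many hyperplanes, and let $U_W$ be the product of annuli $(S^1)^r\times B$. Then $U_W\subseteq W^\circ$. The other two claims follow from $B\cong\R^r$ and $\R^r\setminus B\cong\partial B\times[0,\infty)$.
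\end{proof}

\section{Cohomology groups of the complement}

\begin{definition}
Let $C$ be the set of vectors $t\in[0,\infty)^{\LLL}$ such that $t_T=1$ and the support $\{L\mid t_L>0\}$ is a chain. For $t\in C$, let $m(t)$ be the maximum of this chain in $\LLL$. We set
\[Z=\{(x,t)\in T\times C\mid x\in m(t)\}=\{(x,t)\in T\times C\mid m(t)\le\ell(x)\}.\]
\end{definition}

The two descriptions agree by \eqref{eq:ell}. The set $C$ is a finite union of closed orthants, and $Z$ is cut out of $T\times C$ by the closed conditions ``$t_L=0$ or $x\in L$'', for $L\in\LLL$. So $Z$ is a space in our sense.

Let $C_W=\{t\in C\mid m(t)=W\}$; in particular $C_T$ is a point. For $W>T$ let $D_W=\{t\in C\mid m(t)<W\}$. Adding $W$ to a chain of elements below $W$ gives again a chain. Therefore splitting off the coordinate $t_W$ gives homeomorphisms
\begin{equation}\label{eq:split}
\{t\in C\mid m(t)\le W\}\cong D_W\times[0,\infty),\qquad C_W\cong D_W\times(0,\infty).
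\end{equation}

\begin{lemma}\label{lem:cone}
For every layer $W$ we have $\BM_j(C_W)\cong\tH_{j-2}(\Delta(T,W))$.
\end{lemma}

\begin{proof}
For $W=T$ this is our convention. For $W>T$, the subset of $D_W$ where $\sum_{L\ne T}t_L=1$ is the geometric realization of $\Delta(T,W)$, and $D_W$ is the infinite cone over it. The compactification of $D_W$ is thus the unreduced suspension of $\Delta(T,W)$, which is two points if the complex is empty. Hence $\BM_j(D_W)\cong\tH_{j-1}(\Delta(T,W))$. By \ref{H2}, the factor $(0,\infty)$ in \eqref{eq:split} shifts the degree once more.
\end{proof}

We now cut $Z$ in two ways, first according to $\ell(x)$ and then according to $m(t)$.

\begin{lemma}\label{lem:first}
We have $\BM_*(Z)\cong\BM_*(M_\A)$.
\end{lemma}

\begin{proof}
The part of $Z$ where $\ell(x)=W$ is $W^\circ\times\{t\in C\mid m(t)\le W\}$. For $W=T$ this is $M_\A\times C_T\cong M_\A$, and it is open in $Z$. For $W>T$ it is homeomorphic to $W^\circ\times D_W\times[0,\infty)$, by \eqref{eq:split}.

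List the layers other than $T$ as $W_1,W_2,\dots$ in order of increasing dimension. The union of the first $j$ parts is defined by the closed condition $x\in W_1\cup\dots\cup W_j$. So the complement of $M_\A\times C_T$ in $Z$ is negligible, and Lemma \ref{lem:cut} applies.
\end{proof}

\begin{lemma}\label{lem:second}
We have $\BM_*(Z)\cong\bigoplus_{W\in\LLL}\BM_*(W\times C_W)$.
\end{lemma}

\begin{proof}
The part of $Z$ where $m(t)=W$ is $W\times C_W$. With $U_W$ as in Lemma \ref{lem:annuli}, we claim that
\[U_W\times C_W=\{(x,t)\in Z\mid t_W>0\text{ and }x\in U_W\}.\]
The inclusion $\subseteq$ is clear. Conversely, $t_W>0$ gives $W\le m(t)$, while $x\in U_W\subseteq W^\circ$ gives $m(t)\le\ell(x)=W$. This proves the claim.

On the open subset $\{t_W>0\}$ of $Z$ the coordinate $x$ takes values in $W$, and $U_W$ is open in $W$. By the claim, $U_W\times C_W$ is therefore open in $Z$. These sets are pairwise disjoint, so their union $U$ is open and is their topological disjoint union.

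The complement $Z\setminus U$ is partitioned into the pieces $(W\setminus U_W)\times C_W$, each of which is a product with $[0,\infty)$ by Lemma \ref{lem:annuli}. List all the layers as $W_1,W_2,\dots$ in order of decreasing dimension. The union of the first $j$ pieces is defined in $Z\setminus U$ by the closed condition that $t_{W_i}=0$ for all $i>j$. So $Z\setminus U$ is negligible, and Lemma \ref{lem:cut} gives
\[\BM_*(Z)\cong\BM_*(U)\cong\bigoplus_{W\in\LLL}\BM_*(U_W\times C_W).\]
Since $U_W$ is homeomorphic to $W$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:main}
For every arrangement of subtori $\A$ in $T$ and every $k$,
\[H^k(M_\A;\Z)\cong\bigoplus_{W\in\LLL}\ \bigoplus_{p+q=k}H^p(W;\Z)\otimes_\Z\tH_{2\cd W-2-q}(\Delta(T,W)).\]
\end{theorem}

\begin{proof}
Both $M_\A$ and the layers are complex manifolds, hence oriented. By \ref{H3}, $\BM_{2\dim W-p}(W)\cong H^p(W)$, and this group is free because $W$ is a torus. Using \ref{H3}, then Lemmas \ref{lem:first} and \ref{lem:second}, then \ref{H2}, we obtain
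\begin{align*}
H^k(M_\A)&\cong\BM_{2d-k}(M_\A)\cong\bigoplus_{W\in\LLL}\BM_{2d-k}(W\times C_W)\\
&\cong\bigoplus_{W\in\LLL}\ \bigoplus_{p+q=k}\BM_{2\dim W-p}(W)\otimes_\Z\BM_{2\cd W-q}(C_W).
\end{align*}
The first factor is $H^p(W)$, and the second is $\tH_{2\cd W-2-q}(\Delta(T,W))$ by Lemma \ref{lem:cone}.
\end{proof}

\begin{remark}\label{rem:GM}
For an arrangement of affine subspaces of $\R^d$, Lemma \ref{lem:annuli} holds with $U_W$ an open cube in $W$ that misses the smaller intersections. Lemmas \ref{lem:cone}, \ref{lem:first} and \ref{lem:second} then hold with the same proofs. Here $\BM_*(W)$ is $\Z$ in degree $\dim_\R W$, so the final computation yields Theorem \ref{thm:A}.
\end{remark}

\end{document}
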